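\documentclass[pra,twocolumn,a4paper]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Optimal scaling of the magnon entanglement sustained by magnetostrictive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, the largest entanglement that the magnetostrictive interaction can sustain between two magnon modes in linearized cavity magnomechanics. Let $G$ be the root-mean-square magnomechanical coupling, $\kappa$ the magnon dissipation rate, and $\bar n$ the thermal occupation. For any drive waveform and any passive microwave network, a nonzero logarithmic negativity maintained at all times cannot exceed $\ln\{[2+1.05(G/\kappa)^{2/3}]/(2\bar n+1)\}$. We show that two ferrimagnets in one cavity reach this limit up to a constant when one of them is driven by two tones in the resolved-sideband limit. The entanglement then grows without bound, and its critical temperature increases as $(G/\kappa)^{2/3}$. We also optimize the single-tone scheme of Li and Zhu in the same limit. Its entanglement is unbounded too, but its optimal exponent is $2/5$.
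\end{abstract}

\maketitle

\section{Introduction}

Magnons in yttrium iron garnet (YIG) spheres couple strongly to microwave photons, and they couple to the vibrations of the sphere through the magnetostrictive force~\cite{Tang16}. The latter coupling is nonlinear and can create quantum correlations~\cite{LZA,Zuo24}. Li and Zhu~\cite{LZ} used it to entangle the magnon modes of two spheres in a common cavity, with a single microwave tone applied to one sphere. They evaluated the steady state numerically and found entanglement up to about 200 mK.

Two magnon modes have since been predicted to become entangled through the Kerr effect~\cite{Kerr}, squeezed drives~\cite{Sq}, a superconducting qubit~\cite{Qubit}, and modulated bias fields (see the review~\cite{Lu26}). Each of these adds another source of nonclassicality. Within magnomechanics, later work has considered reservoir engineering of photon-phonon entanglement~\cite{Liu22}, entanglement of two polaritons~\cite{Zuo23}, and the use of several phonon modes~\cite{Imara}. To our knowledge, the largest magnon entanglement that magnetostriction can provide at a given pump strength has not been determined. The question matters because the pump heats the sample~\cite{Lu26}.

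Related questions have been studied in optomechanics. Wang and Clerk~\cite{WC} showed that cooling a Bogoliubov mode through a laser-cooled resonator beats the limit $\ln2$ of a stable parametric interaction (see also Refs.~\cite{Tan,Woolley,Four}). Optimizing their formulas over the damping of the resonator already gives a two-thirds power of the coupling. In their model, however, both target modes couple directly to the resonator, the cooling is supplied separately, and no bound over other drives is given. Known general limits address other quantities: the states that can be stabilized at given dissipation~\cite{RG}, sum rules for stationary squeezing~\cite{Massel}, and noise thresholds for generating any entanglement~\cite{Chen}.

Here we find the optimal dependence on the pump. Let $E_*$ be the logarithmic negativity that is maintained at all late times, and let $N=2\bar n+1$. Our main result is that the best achievable $E_*$, when positive, obeys
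\begin{equation}\label{main}
0.08\Big(\frac{G}{\kappa}\Big)^{2/3}\le N e^{E_*}\le 2+1.05\Big(\frac{G}{\kappa}\Big)^{2/3}.
\end{equation}
The upper bound holds for every drive waveform, every passive network, and any number of mechanical modes. The lower bound is reached, for sufficiently large $G/\kappa$ and mechanical frequency, by the device of Ref.~\cite{LZ} with one additional tone. It adapts the mechanism of Ref.~\cite{WC} to a phonon that couples to only one of the two target modes, and the pump used for cooling is included in $G$.

The paper proceeds as follows. Section~\ref{model} defines the model. Section~\ref{two} solves the two-tone scheme, and section~\ref{limit} proves the upper bound. Section~\ref{one} gives the optimal scaling of the single-tone scheme. Section~\ref{valid} discusses validity and detection, and section~\ref{conc} concludes.

\section{The model}\label{model}

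The system contains a cavity mode $a$, two magnon modes $m_{1,2}$, and a mechanical mode $b$ of the first sphere. With $\hbar=1$ and $q=(b+b^\dag)/\sqrt2$, its Hamiltonian is~\cite{LZ}
\begin{equation}\label{Ham}
\begin{split}
H&=H_0+\omega_b b^\dag b+G_0m_1^\dag m_1q+i[{\cal E}(t)m_1^\dag-{\rm H.c.}],\\
H_0&=\omega_aa^\dag a+\sum_{j=1,2}\big[\omega_jm_j^\dag m_j+g_j(a^\dag m_j+{\rm H.c.})\big].
\end{split}
\end{equation}
The amplitudes of $a$, $m_{1,2}$, and $b$ decay at rates $\kappa_a$, $\kappa$, and $\gamma_b/2$. We use the completely positive form of the mechanical damping, as is appropriate for a high quality factor. The baths are Markovian. Their noise factors are $N=2\bar n+1$ for photons and magnons and $N_b=2\bar n_b+1\ge N$ for phonons.

We regard the mean amplitude $\langle m_1(t)\rangle$ as the control. Once it is chosen, the other mean values follow from linear equations, and the equation for $m_1$ gives the drive ${\cal E}(t)$. From now on the operators denote fluctuations. Linearization gives a frequency shift $G_0\langle q\rangle$ of $m_1$ and the interaction
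\begin{equation}\label{Hint}
H_{\rm int}=\frac{q}{\sqrt2}\big[\GG^*(t)m_1+\GG(t)m_1^\dag\big],\quad \GG=\sqrt2G_0\langle m_1\rangle .
\end{equation}
The pump strength is measured by
\begin{equation}
G^2=\limsup_{t\to\infty}\frac1t\int_0^t|\GG(t')|^2dt'.
\end{equation}
Thus $G^2/2G_0^2$ is the mean number of pump magnons. For one tone, $G$ is the effective coupling of Ref.~\cite{LZ}.

The covariance matrix (CM) $\sigma$ of the quadratures, normalized to the identity in the vacuum, obeys
\begin{equation}\label{Lyap}
\dot\sigma=A\sigma+\sigma A^T+D,\qquad A=A_0-K+A_{\rm int}.
\end{equation}
The antisymmetric matrix $A_0$ describes the excitation-conserving part of the Hamiltonian, and $A_{\rm int}$ comes from Eq.~\eqref{Hint}. The damping matrix $K$ is symmetric, and $D\ge2NK$. We write $\Omega$ for the symplectic form.

Let $\nu$ be the smallest symplectic eigenvalue of the partially transposed magnon CM $\tilde\sigma_m$. The logarithmic negativity~\cite{VW} and the sustained entanglement are
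\begin{equation}
E_N=\max[0,-\ln\nu],\qquad E_*=\liminf_{t\to\infty}E_N(t).
\end{equation}
In a stationary state $E_*=E_N$, and in a periodic state $E_*$ is the minimum over a period.

For an operator $O$, let $\Var O=\langle OO^\dag+O^\dag O\rangle$. If $O=\sum_j(\mu_jm_j+\eta_jm_j^\dag)$, the inequalities $\tilde\sigma_m\pm i\nu\Omega\ge0$ give
\begin{equation}\label{wit}
\nu\le\frac{\Var O}{|Q_1-Q_2|},\qquad Q_j=|\mu_j|^2-|\eta_j|^2 .
\end{equation}

\section{Steady-state solutions and magnon entanglement with two tones}\label{two}

The phonon does not couple to $m_2$. We therefore let the cavity mix the two magnon modes into two long-lived polaritons, both of which contain $m_1$. Define $m_B=(2m_1+m_2)/\sqrt5$ and $m_D=(m_1-2m_2)/\sqrt5$, and for $0<\theta\le\pi/6$ set
\begin{equation}
\begin{split}
d_{1,2}&=(m_B\cos\theta-a\sin\theta\pm m_D)/\sqrt2,\\
c&=m_B\sin\theta+a\cos\theta .
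\end{split}
\end{equation}
We choose the parameters of $H_0$ as
\begin{equation}
\begin{split}
\omega_1&=\bar\omega+2S\cos\theta,\qquad \omega_2=\bar\omega-\tfrac12S\cos\theta,\\
\omega_a&=\bar\omega+\Delta\cos^2\theta,\\
g_1&=\sin\theta\,(2\Delta\cos\theta-S)/\sqrt5,\\
g_2&=\sin\theta\,(\Delta\cos\theta+2S)/\sqrt5,
\end{split}
\end{equation}
with $S=2\Delta\sin^2\theta/(3\cos\theta)$ and $\Delta+S=2\omega_b$. Direct substitution shows that $d_1$, $d_2$, and $c$ are the normal modes of $H_0$, with frequencies $\bar\omega+S$, $\bar\omega-S$, and $\bar\omega+\Delta$. The driven mode is $m_1=\alpha_1d_1+\alpha_2d_2+\alpha_3c$, where
\begin{equation}
\alpha_{1,2}=\frac{2\cos\theta\pm1}{\sqrt{10}},\qquad\alpha_3=\frac{2\sin\theta}{\sqrt5}.
\end{equation}

The pump has two tones,
\begin{equation}
\GG(t)=G\Big[\alpha_1e^{-i\omega_At}+\sqrt{1-\alpha_1^2}\,e^{-i\omega_Bt}\Big],
\end{equation}
at $\omega_{A,B}=\bar\omega\pm(\omega_b-S)$. Tone $A$ has its Stokes sideband on $d_2$ and its anti-Stokes sideband on $c$. Tone $B$ has its anti-Stokes sideband on $d_1$. In the interaction picture, the resonant part of Eq.~\eqref{Hint} is
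\begin{equation}\label{HR}
\lambda\,b^\dag(\beta+c)+{\rm H.c.},\qquad\beta=d_1\cosh r+d_2^\dag\sinh r,
\end{equation}
where $\sinh r=\alpha_2/\alpha_3$ and
\begin{equation}
\lambda=\frac{(2\cos\theta+1)\sin\theta}{\sqrt{50}}\,G,\quad C\equiv\cosh2r=\frac{5-4\cos\theta}{4\sin^2\theta}.
\end{equation}
The decay rates of $d_{1,2}$ and $c$ are
\begin{equation}
\begin{split}
\kappa_d&=\kappa+\tfrac12(\kappa_a-\kappa)\sin^2\theta,\\
\kappa_c&=\kappa_a-(\kappa_a-\kappa)\sin^2\theta .
\end{split}
\end{equation}
The modes $\beta$, $b$, and $c$ form a damped beamsplitter chain, in which the bath of $\beta$ has noise factor $NC$. The other Bogoliubov mode is decoupled and decays at rate $\kappa_d$. This dynamics is stable for every $G$.

The rotating-wave approximation used here becomes exact as $\omega_b\to\infty$ at fixed $G$, $\theta$, and damping rates. The discarded coupling and damping terms oscillate at $2S$, $2\omega_b-2S$, $2\omega_b$, or $4\omega_b-2S$, all of which are proportional to $\omega_b$. Since $S<\omega_b/3$, the beat note $2\omega_b-2S$ does not resonate with the mechanics, so $G_0\langle q\rangle=O(G^2/\omega_b)$. Equation~\eqref{Lyap} is linear in $\sigma$. If $L_1(t)$ is the oscillating part of its generator, the substitution $\sigma=[1+\int^tL_1]\sigma'$ reduces that part to $O(1/\omega_b)$~\cite{SVM}. Because the averaged dynamics is stable, the exact dynamics is stable for large $\omega_b$. Its CM converges to the averaged one uniformly at late times.

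The drift matrix of $(\beta,ib,-c)$ is real. Let $V_\beta$, $V_b$, and $V_c$ be the variances of these operators. Let $U_1$, $U_2$, and $U_3$ be the real correlations $\langle O^\dag O'+O'O^\dag\rangle$ of the pairs $(\beta,ib)$, $(ib,-c)$, and $(\beta,-c)$. In the steady state,
\begin{equation}\label{mom}
\begin{split}
\kappa_d(V_\beta-NC)&=-\lambda U_1,\\
\tfrac12\gamma_b(V_b-N_b)&=\lambda(U_1-U_2),\\
\kappa_c(V_c-N)&=\lambda U_2,\\
(\kappa_d+\tfrac12\gamma_b)U_1&=\lambda(V_\beta-V_b-U_3),\\
(\kappa_c+\tfrac12\gamma_b)U_2&=\lambda(V_b-V_c+U_3),\\
(\kappa_d+\kappa_c)U_3&=\lambda(U_1-U_2).
\end{split}
\end{equation}
For $\gamma_b=0$ we have $U_1=U_2$ and $U_3=0$. Adding the fourth and fifth equations then gives $V_k=N[1+(C-1)X_k]$ for $k=\beta,c$, with
\begin{equation}\label{XX}
\begin{split}
X_c&=\frac{\kappa_d\lambda^2}{(\kappa_d+\kappa_c)(\kappa_d\kappa_c+\lambda^2)},\\
X_\beta&=X_c+\frac{\kappa_d\kappa_c}{\kappa_d\kappa_c+\lambda^2}.
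\end{split}
\end{equation}

We need the entanglement of the two spheres, rather than that of the polaritons. The operators
\begin{equation}
\hat d_{1,2}=\frac{m_B/\cos\theta\pm m_D}{\sqrt2}=d_{1,2}+\frac{\tan\theta}{\sqrt2}\,c
\end{equation}
contain only $m_1$ and $m_2$. We insert in Eq.~\eqref{wit} the laboratory-frame operator
\begin{equation}\label{OO}
O=e^{i(\bar\omega+S)t}\hat d_1\cosh r+e^{-i(\bar\omega-S)t}\hat d_2^\dag\sinh r .
\end{equation}
Reading off its coefficients gives, at every time,
\begin{equation}
Q_1-Q_2=\frac{4C}{5\cos\theta}+\frac{3}{10}\tan^2\theta .
\end{equation}
The factor $4/5$ reflects the unequal weights of the spheres in each polariton. With equal weights it would vanish. The steady state has $\langle\beta c\rangle=\langle c^2\rangle=0$, so
\begin{equation}\label{VarO}
\Var O\le V_\beta+\tfrac12CV_c\tan^2\theta+\sqrt2\,|U_3|\tan\theta\cosh r .
\end{equation}
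For $\gamma_b=0$ we obtain the time-independent bound
\begin{equation}\label{closed}
\nu\le\frac{5\cos\theta}{4}\Big[\frac{V_\beta}{C}+\frac{V_c}{2}\tan^2\theta\Big].
\end{equation}

Now let $\zeta=(\kappa/G)^{2/3}\to0$, with
\begin{equation}
\sin^2\theta=3\zeta/5,\qquad\kappa_a=\kappa/(3\zeta).
\end{equation}
Then $\kappa_d\to1.1\kappa$, $\zeta C\to5/12$, and $\zeta^2\lambda^2\to0.108\kappa^2$. Equation~\eqref{XX} gives $X_c/\zeta\to3.3$ and $X_\beta/\zeta\to6.695$, so that $V_\beta/N\to3.790$ and $V_c/N\to2.375$. Hence
\begin{equation}\label{ach}
\nu\le[12.26+o(1)]\,N(\kappa/G)^{2/3},
\end{equation}
which is the lower bound in Eq.~\eqref{main}.

The same limit holds for any fixed $\gamma_b$ and bounded $N_b/N$. To see this, divide Eqs.~\eqref{mom} by $N\lambda$. All terms containing $\gamma_b$ then have vanishing coefficients. The limiting system is nonsingular, since it determines $U_1$, $U_2$, $U_3$, $V_c$, $V_b$, and $V_\beta$ in turn. In particular $U_3/N\to0$, while $\tan\theta\cosh r$ stays bounded in Eq.~\eqref{VarO}.

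Equation~\eqref{closed} can also be evaluated at finite pump strength. For $G=100\kappa$, $\kappa_a=7\kappa$, and $\sin^2\theta=0.03$, it gives $E_*\ge0.81-\ln N$, which exceeds $\ln2$ at low temperature. For $G=10^3\kappa$, $\kappa_a=34\kappa$, and $\sin^2\theta=0.006$, it gives $E_*\ge2.15-\ln N$. With thermal occupations evaluated at 10 GHz, these bounds remain positive up to 0.5 K and 2.0 K, respectively.

\section{Upper limit of the entanglement for an arbitrary drive}\label{limit}

We now enlarge the model. It may contain any finite number of microwave modes, and of mechanical modes in either sphere. The matrix $A_0(t)$ may describe any time-dependent excitation-conserving Hamiltonian. The damping may be any passive damping with $K\ge\kappa\Pi_m$. Here $\Pi_m$ and $\Pi_b$ project on the quadratures of the two magnon modes and of all mechanical modes. The quantity $|\GG|^2$ is summed over all magnon-phonon pairs. From Eq.~\eqref{Hint}, the matrix $A_{\rm int}$ has only magnon-phonon blocks, and
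\begin{equation}\label{Fro}
\|\Pi_m(A_{\rm int}+A_{\rm int}^T)\Pi_b\|_F=\sqrt2\,|\GG(t)|,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. The system starts in a thermal state with $\sigma\ge N$. Stability is not assumed.

Temperature is easily removed. Let $\sigma^{(0)}$ solve Eq.~\eqref{Lyap} with $D=2K$, starting from the vacuum. Since $D\ge2NK$, we have $\sigma\ge N\sigma^{(0)}$. Symplectic eigenvalues are monotone and homogeneous, so $\nu\ge N\nu^{(0)}$. It therefore suffices to take $D=2K$ and $N=1$.

Suppose that $\nu(t)\le\nu_0$ for all $t\ge t_0$. We may assume $\nu_0<1/2$, since otherwise the desired bound is trivial. Let $s_1,s_2$ be the two smallest ordinary eigenvalues of the magnon CM, and let $u_1,u_2$ be the corresponding orthonormal eigenvectors. It is known that $s_1s_2\le\nu^2$~\cite{Wolf}. With $Y=(s_1^{-1}+s_2^{-1})/2$, this implies
\begin{equation}\label{YY}
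Y\ge1/\nu_0,\qquad s_1+s_2\le2Y\nu_0^2 .
\end{equation}

We follow the balance of the total squeezing, measured by
\begin{equation}
\Phi=\tr f(\sigma),\qquad
f(x)=\begin{cases}x-1-\ln x,&x\le1,\\0,&x>1.\end{cases}
\end{equation}
The use of spectral invariants is in the spirit of Ref.~\cite{RG}. The present one is conserved by passive Hamiltonians and, because it counts only squeezed eigenvalues, cannot be increased by damping.

The function $f$ is nonnegative and continuously differentiable. Let $\varphi$ be the positive part of the matrix $1-\sigma$, so that $\sigma f'(\sigma)=-\varphi$. Since $\tr(\varphi A_0)=0$, Eq.~\eqref{Lyap} gives
\begin{equation}\label{bal}
\dot\Phi=-2\,\tr(\varphi A_{\rm int})-2\,\tr\big[K\varphi(\sigma^{-1}-1)\big].
\end{equation}

Consider first the loss term. The matrix $\varphi(\sigma^{-1}-1)$ is nonnegative and is at least $\sigma^{-1}-2$. Also $u_j^T\sigma^{-1}u_j\ge1/(u_j^T\sigma u_j)=1/s_j$. Therefore
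\begin{equation}\label{loss}
2\,\tr\big[K\varphi(\sigma^{-1}-1)\big]\ge4\kappa(Y-2).
\end{equation}

The gain term involves only the block $\Pi_m\varphi\Pi_b$. This block must be small when the magnons are strongly entangled, as we show by testing it on the four vectors $u_j$ and $\Omega u_j$. Since $\Pi_bu_j=0$ and $(1-\varphi)^2\le\sigma$,
\begin{equation}\label{r1}
|\Pi_b\varphi u_j|^2=|\Pi_b(1-\varphi)u_j|^2\le s_j .
\end{equation}
Next, $x(1-x)^2\le4/27$ on $[0,1]$ gives $\varphi^2\le\frac4{27}\sigma^{-1}$. All symplectic eigenvalues of $\sigma$ are at least one, which implies $\Omega^T\sigma^{-1}\Omega\le\sigma$. Hence
\begin{equation}\label{r2}
|\Pi_b\varphi\,\Omega u_j|^2\le\tfrac4{27}s_j .
\end{equation}
The Gram matrix of the four vectors has eigenvalues $1\pm|u_1^T\Omega u_2|$. The uncertainty relation gives $|u_1^T\Omega u_2|\le\sqrt{s_1s_2}\le\nu_0$. The vectors thus span the magnon phase space, and the sum of their projectors is at least $(1-\nu_0)\Pi_m$. Combining Eqs.~\eqref{YY}, \eqref{r1}, and \eqref{r2}, we find
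\begin{equation}\label{block}
\|\Pi_m\varphi\Pi_b\|_F^2\le\frac{31}{27}\,\frac{s_1+s_2}{1-\nu_0}\le\frac{31}{27}\,\frac{2Y\nu_0^2}{1-\nu_0}.
\end{equation}

Equations~\eqref{Fro}, \eqref{bal}, \eqref{loss}, and \eqref{block} yield
\begin{equation}
\tfrac14\dot\Phi\le\Lambda|\GG|\sqrt Y-\kappa(Y-2),\quad\Lambda=\nu_0\sqrt{\frac{31}{27(1-\nu_0)}}.
\end{equation}
We average over $[t_0,t]$, denote the average by a bar, and use $\Phi(t)\ge0$ and the Cauchy-Schwarz inequality:
\begin{equation}
\kappa\,\frac{\overline Y-2}{\sqrt{\overline Y}}\le\Lambda\sqrt{\overline{|\GG|^2}}+\frac{\Phi(t_0)}{4(t-t_0)\sqrt{\overline Y}}.
\end{equation}
The left side increases with $\overline Y$, and $\overline Y\ge1/\nu_0$. Letting $t\to\infty$ gives
\begin{equation}
(\nu_0^{-1}-2)\sqrt{\nu_0^{-1}-1}\le\sqrt{\tfrac{31}{27}}\,\frac G\kappa .
\end{equation}
The left side is at least $(\nu_0^{-1}-2)^{3/2}$. Restoring the temperature, we conclude that whenever $E_*>0$,
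\begin{equation}\label{upper}
Ne^{E_*}\le2+\Big(\frac{31G^2}{27\kappa^2}\Big)^{1/3}.
\end{equation}
This is the upper bound in Eq.~\eqref{main}, because $(31/27)^{1/3}<1.05$.

The exponent has a simple origin. Magnon loss destroys squeezing at a rate of order $\kappa/\nu$. The pump can restore it only through correlations with the phonon. Those correlations add noise to the magnons and are limited to order $\sqrt\nu$. The balance $\kappa/\nu\lesssim G\sqrt\nu$ gives the power $2/3$.

For microwave modes near frequency $\omega$ we have $N=\coth(\hbar\omega/2k_BT)$. To leading order at large $G/\kappa$, Eqs.~\eqref{ach} and \eqref{upper} therefore place the optimal critical temperature in the interval
\begin{equation}
0.04\Big(\frac G\kappa\Big)^{2/3}\le\frac{k_BT_c}{\hbar\omega}\le0.53\Big(\frac G\kappa\Big)^{2/3}.
\end{equation}

\section{Optimal entanglement of the single-tone scheme}\label{one}

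We return to the arrangement of Ref.~\cite{LZ} and assume $\kappa_a\ge\kappa\ge\gamma_b$. The cavity and $m_1$ form two polaritons, with $m_1=d\cos\theta+c\sin\theta$. The mode $d$ lies near the anti-Stokes sideband of the tone, while $c$ and $m_2$ lie near the Stokes sideband. This corresponds to $\omega_1-\omega_a\simeq2\omega_b\cos2\theta$ and $|g_1|\simeq\omega_b\sin2\theta$. The polariton decay rates are now $\kappa_d=\kappa\cos^2\theta+\kappa_a\sin^2\theta$ and $\kappa_c=\kappa_a+\kappa-\kappa_d$.

As $\omega_b\to\infty$, the averaging argument of section~\ref{two} gives closed equations for $\hat z=(m_2,c,b^\dag,d^\dag)^T$. Without noise they read $\dot z=Lz$, that is,
\begin{equation}\label{chain}
\begin{split}
\dot z_1&=-(\kappa+i\delta_1)z_1-igz_2,\\
\dot z_2&=-(\kappa_c+i\delta_2)z_2-igz_1-iG_-z_3,\\
\dot z_3&=-(\tfrac12\gamma_b+i\delta_3)z_3+iG_-z_2+iG_+z_4,\\
\dot z_4&=-(\kappa_d+i\delta_4)z_4+iG_+z_3 .
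\end{split}
\end{equation}
Here $g=g_2\cos\theta$, $G_-=\frac12G\sin\theta$, and $G_+=\frac12G\cos\theta$. The differences between the residual detunings $\delta_i$ are freely tunable, and a common shift is a choice of frame. We show that the optimum of this model over all stable parameter choices is
\begin{equation}\label{25}
E_N=\tfrac25\ln(G/\kappa)+O(1),
\end{equation}
where the remainder may depend on $N$ and $N_b$.

Let $\Sigma={\rm diag}(1,1,-1,-1)$, and let $\KK$ be the diagonal matrix of the four decay rates. Since $L^T=\Sigma L\Sigma$, the formal solution of the Langevin equations gives
\begin{equation}\label{norm}
\|z(0)\|^2\equiv\Var\big[z(0)^T\Sigma\hat z\big]=2\int_0^\infty\!\sum_i\KK_{ii}N_i|z_i(t)|^2dt .
\end{equation}
Here $z(t)$ solves Eq.~\eqref{chain}, $N_3=N_b$, and $N_i=N$ otherwise. This norm does not increase along a solution.

To attain Eq.~\eqref{25}, use units with $\kappa=1$ and let $\epsilon=\sin\theta\to0$, with
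\begin{equation}
\begin{split}
&G=2\epsilon^{-5},\quad\kappa_a=1+\epsilon^{-2},\quad g=\epsilon^{-3}+\epsilon^{-1},\\
&(\delta_1,\delta_2,\delta_3,\delta_4)=(0,-\epsilon^{-2},G_+/\epsilon,\epsilon G_+).
\end{split}
\end{equation}
Then $\kappa_d=2$ and $\kappa_c=\epsilon^{-2}$. Introduce the time $t/\epsilon^2$ and the variables
\begin{equation}
v=\Big(z_1,\ \frac{z_1+z_4+\epsilon z_3}{\epsilon^2},\ \frac{z_2}{\epsilon},\ \frac{z_3}{\epsilon}-z_4\Big).
\end{equation}
Up to corrections of relative order $\epsilon^2$ in the large coefficients, and $O(\epsilon^2)$ in the others, Eq.~\eqref{chain} becomes
\begin{equation}
\begin{split}
v_1'&=-iv_3,\qquad v_2'=v_1-iv_3,\\
v_3'&=-(1-i)v_3-i(2v_1+v_2)-i\epsilon^{-2}v_4,\\
v_4'&=-i\epsilon^{-4}v_4+i\epsilon^{-2}v_3 .
\end{split}
\end{equation}
This system has one fast eigenvector, with $v_{1,2,3}=O(\epsilon^2)v_4$. It also has a three-dimensional invariant subspace $v_4=\epsilon^2v_3+O(\epsilon^4)|v|$. On that subspace the characteristic polynomial tends to $s^3+s^2+3s+1$, whose roots have negative real parts. By Eq.~\eqref{norm}, a vector $v=O(1)$ in this subspace has squared norm $O(\epsilon^2)$.

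The fast eigenvalue of $L$ is $-i\epsilon^{-6}[1+o(1)]$. For its eigenvector, Eq.~\eqref{chain} gives $z_4\simeq-\epsilon z_3$, $z_2\simeq\epsilon^2z_3$, and $z_1=O(\epsilon^5)z_3$. Its decay rate $\Gamma$ obeys the exact relation $\Gamma z^\dag\Sigma z=z^\dag\Sigma\KK z$, so $\Gamma\simeq\epsilon^2+\gamma_b/2>0$. The system is therefore stable. The squared norm of this eigenvector is
\begin{equation}
\|z\|^2\simeq\frac{3\epsilon^2N+\gamma_bN_b/2}{\epsilon^2+\gamma_b/2}\,|z_3|^2=O(\epsilon^2)|v_4|^2 .
\end{equation}

It follows that $\|z\|^2=O(\epsilon^2)|v|^2$ for every vector. The choice $z=(1,0,0,-1)$ gives $\Var(m_2+d^\dag)=O(\epsilon^2)$, and $z=(0,1,0,0)$ gives $\Var c=O(1)$. The operator
\begin{equation}
O=m_2+m_1^\dag/\cos\theta=m_2+d^\dag+c^\dag\tan\theta
\end{equation}
thus has variance $O(\epsilon^2)$, while $|Q_1-Q_2|\ge2$. Equation~\eqref{wit} gives $\nu=O(\epsilon^2)=O[(\kappa/G)^{2/5}]$.

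To show that no parameter choice does better, we may set $N=N_b=1$ and assume that $\nu$ is small. All constants implied below are numerical. Write $\|z\|^2=z^\dag Wz$. The uncertainty relation gives $|z^\dag\Sigma z'|\le\|z\|\|z'\|$. Multiplying $L^\dag W+WL=-2\KK$ by $W^{-1}$ and taking the trace gives $\tr(\KK W^{-1})=\tr\,\KK$, which expresses the stationarity of the purity~\cite{RG}. Consequently
\begin{equation}\label{sum}
\KK_{ii}|z_i|^2\le(\tr\,\KK)\,\|z\|^2 .
\end{equation}

Since $s_1\le\nu$, some magnon quadrature $(\xi_1m_1+\xi_2m_2+{\rm H.c.})/\sqrt2$ with $|\xi_1|^2+|\xi_2|^2=1$ has variance at most $\nu$. Equivalently, the unit vector
\begin{equation}
z(0)=(\xi_2,\ \xi_1\sin\theta,\ 0,\ -\xi_1^*\cos\theta)
\end{equation}
has $\|z(0)\|^2\le\nu$. The uncertainty relation forces $|z_4(0)|^2=\frac12+O(\nu)$, so Eq.~\eqref{sum} gives $\kappa_d\le3\nu\,\tr\,\KK$. Because $\tr\,\KK\le\kappa_c+\frac52\kappa_d$, we obtain $\tr\,\KK\le2\kappa_c\le2\kappa_a$. Together with $\kappa_d\ge\kappa_a\sin^2\theta$ and Eq.~\eqref{sum}, this implies
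\begin{equation}\label{sm}
\sin^2\theta\le6\nu,\qquad|z_2(t)|^2\le2\nu\quad(t\ge0).
\end{equation}

In particular $|z_1(0)|^2=\frac12+O(\nu)$. The bound $|z(0)^\dag\Sigma z(t)|\le\nu$ then gives $|z_4|=|z_1|+O(\nu)(1+|z_1|)$ at every time. Inserting this into $|z(t)^\dag\Sigma z(t)|\le\nu$ yields
\begin{equation}\label{z3}
|z_3|^2=O(\nu)(1+|z_1|^2).
\end{equation}

Let $I=|z_1|^2+|z_2|^2$. Apart from damping, $I$ changes at a rate of at most $G\sin\theta\,|z_2||z_3|$. Equations~\eqref{sm} and \eqref{z3} therefore give
\begin{equation}
\frac{d}{dt}\sqrt{1+I}\ge-\kappa|z_1|^2-\kappa_c|z_2|^2-O(G\nu^{3/2}).
\end{equation}
By Eq.~\eqref{norm}, the damping terms integrate to at most $\nu/2$, and $\int_0^\infty I\,dt\le\nu/2\kappa$. Hence $I$ falls from $\frac12+O(\nu)$ to at most $\frac14$ within a time $2\nu/\kappa$. Integrating up to that time shows that $G\nu^{5/2}/\kappa$ exceeds a positive constant. This completes the proof of Eq.~\eqref{25}.

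The second tone thus raises the exponent from $2/5$ to the largest possible value $2/3$. We have not determined the optimum of a single tone in other frequency arrangements. Equation~\eqref{upper} bounds it as well.

\section{Validity of the model and entanglement detection}\label{valid}

All our results concern the linearized theory of Eq.~\eqref{Ham}. The number of pump magnons must remain small compared with $5N_s$, where $N_s$ is the number of spins. For the sphere of Ref.~\cite{LZ}, with $G_0/2\pi\simeq0.3$ Hz and $5N_s\simeq1.7\times10^{17}$, this means $G/2\pi\ll175$ MHz. We have also omitted the Kerr term. Its coefficient changes sign with the orientation of the crystal~\cite{You18}, so in principle it can be cancelled. A Kerr term, a squeezed input, or measurement-based feedback would be an additional resource, to which Eq.~\eqref{upper} does not apply.

The upper bound needs no rotating-wave approximation for the magnomechanical coupling. At the values $G=4.8\kappa$ and $\omega/2\pi=10$ GHz of Ref.~\cite{LZ}, it excludes $E_*>1.61$ and any sustained entanglement above 1.2 K, whatever waveform or passive circuit is used. The two constructions, in contrast, are asymptotic, and we claim no gain at that operating point. The two-tone scheme needs $G\gg\kappa$ and a splitting $2S\simeq\frac83\omega_b\sin^2\theta$ much larger than $G$. Reaching this regime requires a larger $G_0$ and $\omega_b$, or a smaller $\kappa$, than present spheres provide. The examples in section~\ref{two} are values of Eq.~\eqref{closed} in the resolved-sideband limit with $\gamma_b=0$.

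The entanglement can be verified by reading out each magnon mode through an auxiliary cavity, as proposed in Ref.~\cite{LZ}. The full CM is not required. The operator in Eq.~\eqref{OO} is a combination of local magnon quadratures with known phases, and its measured variance gives a lower bound on $E_N$ through Eq.~\eqref{wit}.

\section{Conclusions}\label{conc}

We have shown that the largest magnon entanglement sustained by magnetostriction is
\begin{equation}
E_*=\tfrac23\ln(G/\kappa)-\ln(2\bar n+1)+O(1),
\end{equation}
for large $G/\kappa$ and whenever this quantity is positive. No waveform, passive network, or number of mechanical modes improves on this law. Two spheres in one cavity attain it in the resolved-sideband limit with two tones applied to one sphere, whereas the optimized single-tone scheme has exponent $2/5$. Equivalently, $e^{E_*}$ and the critical temperature grow at best as the cube root of the number of pump magnons. Our two bounds on $e^{E_*}$ differ asymptotically by a factor of about 13, and the sharp constant remains open. Since the upper bound uses only the bilinear form of the coupling, it also applies to two cavity modes entangled through mechanical resonators.

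\end{document}
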